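\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\LP}{\mathrm{LP}}

\begin{document}

\title{An LP-based $O(\log k)$-approximation algorithm for the\\ $k$-person asymmetric $s$-$t$ path TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time algorithm that covers a weighted digraph by $k$ walks from $s$ to $t$, at a total cost within a factor $O(\log k)$ of the natural LP relaxation. The best previous factor was $O(k)$, due to Christalla and Traub. The algorithm carries Gao's use of narrow cuts over to directed flows.
\end{abstract}

\section{Introduction}\label{sec:intro}

The asymmetric Traveling Salesman Problem (ATSP) asks for a cheapest closed walk through all vertices of a weighted digraph. Frieze, Galbiati, and Maffioli \cite{FGM82} gave an $O(\log n)$-approximation algorithm, where $n$ is the number of vertices. Svensson \cite{Sve15} obtained a constant factor for node-weighted digraphs. Svensson, Tarnawski, and V\'egh \cite{STV20} obtained one for arbitrary costs, and Traub and Vygen \cite{TV22} lowered it to $22+\epsilon$. Constant factors carry over to the $s$-$t$ path version, both for the approximation ratio \cite{FS07} and for the integrality ratio \cite{KTV20}.

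In the $k$-person asymmetric $s$-$t$ path TSP ($k$-ATSPP), the vertices must be covered by exactly $k$ walks from $s$ to $t$, and $k$ is part of the input. Friggstad, Salavatipour, and Svitkina \cite{FSS13} gave an $O(k^2\log n)$-approximation, and Friggstad \cite{Fri13} improved it to $O(k\log n)$. Very recently, Christalla and Traub \cite{CT26}, who call the problem Asymmetric Single-Source/Single-Sink Multi-Path TSP, obtained the factor $O(k)$. They also obtained the factor $O(1/\epsilon)$ when $(1+\epsilon)k$ walks are allowed, and a constant factor for unit costs. For arbitrary costs, these results leave open whether the ratio has to grow linearly with $k$.

We show that it does not. Our algorithm has ratio $O(\log k)$ with exactly $k$ walks, and ratio $O(\log(2/\epsilon))$ with at most $(1+\epsilon)k$ walks. Both bounds are relative to the LP relaxation, and both improve exponentially on \cite{CT26}. We do not decide whether a constant ratio is possible.

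Our starting point is Gao's algorithm \cite{Gao13} for the graphic $s$-$t$ path TSP, which uses the narrow cuts of An, Kleinberg, and Shmoys \cite{AKS15}. The cuts of value less than $2$ form a chain. Gao connects each block between two consecutive cuts on its own and then passes through the blocks in order, after which half of the LP solution satisfies all remaining cut constraints. We follow this plan to halve the number of surplus walks. If $k+d$ paths $H$ cover the vertices, then a set that $H$ enters fewer than $2$ times lies on a single path. We divide each path into blocks along a chain of narrow cuts, connect each block on its own, and find a flow $F$ of value $k$ that serves the blocks in order. Then $\frac12(H+F)$ satisfies all remaining cut constraints and has value $k+d/2$.

Several other ideas are borrowed. Narrow cuts were used for one asymmetric path by Friggstad, Gupta, and Singh \cite{FGS16}. Respecting the order of an initial family of paths goes back to Feige and Singh \cite{FS07}, and replacing a closed walk by one of its vertices to \cite{FGM82}. We round $\frac12(H+F)$ by a version of Svensson's merging procedure \cite{Sve15}; Christalla and Traub \cite{CT26} had already adapted ATSP algorithms so that the number of walks is preserved. What is new is the flow $F$, together with a way to iterate in which the losses add up instead of multiplying.

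\section{Preliminaries}\label{sec:prelims}

An instance consists of a digraph with arc costs $c\ge0$, two distinct vertices $s,t$, and an integer $k\ge1$. We seek $k$ walks from $s$ to $t$ that together visit every vertex and have minimum total cost. We assume that a solution exists. Running times are polynomial in $k$ and the size of the instance. (If $k>n$, then $k-n$ of the walks can be taken to be shortest $s$-$t$ paths.)

By adding a new source and a new sink, we may assume that no arc enters $s$ and no arc leaves $t$. Let $V$ be the set of the other vertices. We pass to the metric completion: for $u\neq v$ there is an arc $(u,v)$ whenever $v$ is reachable from $u$, and its cost is the distance from $u$ to $v$. We write $\delta^-(U)$ and $\delta^+(U)$ for the sets of arcs entering and leaving $U$. For a vector $x$ on the arcs, $x(A)=\sum_{e\in A}x_e$ and $c(x)=\sum_e c_ex_e$.

Let $R\subseteq V$. A \emph{flow on $R$} is a nonnegative vector $x$ on the arcs within $R\cup\{s,t\}$ such that $x(\delta^-(v))=x(\delta^+(v))$ for all $v\in R$. Its \emph{value} is $x(\delta^+(s))$. A \emph{circulation} is a nonnegative vector that is balanced at every vertex. We identify integral flows with multigraphs, and ``component'' means weakly connected component. An integral flow of value $\ell$ decomposes into $\ell$ paths from $s$ to $t$ and some cycles. If $\ell\ge1$ and the flow is connected, then the cycles can be spliced into the paths, which gives $\ell$ walks. Consider the following linear program.
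\[
\begin{array}{rll}
\textbf{(L.P.1)}\quad \text{minimize:} & c(x)\\
\text{subject to:} & x \text{ is a flow on $R$ of value } k\\
& x(\delta^-(U))\ge 1 & \forall\ \emptyset\ne U\subseteq R
\end{array}
\]
It can be solved in polynomial time, since separation is a minimum cut problem. For $R=V$ it is the relaxation used in \cite{CT26}, and we denote its optimal value by $\LP$. We may assume $\LP>0$: otherwise keep only the arcs of cost $0$, give them cost $1$, and note that every solution of the new instance is optimal for the old one.

Frank \cite{Fra89} and Jackson \cite{Jac88} proved that the arcs at any node of an Eulerian digraph can be split off in pairs without decreasing the arc-connectivity between any two other nodes. Scaling to integers and doing this at every node outside $W\cup\{r\}$ gives the following statement.

\begin{lemma}[\cite{Fra89,Jac88}]\label{lem:split}
Let $y$ be a rational circulation in a digraph, let $r$ be a node, and let $W$ be a set of other nodes. Suppose that $y(\delta^-(U))\ge\lambda$ whenever $r\notin U$ and $U\cap W\ne\emptyset$. Then there is a family of walks with positive weights such that
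\begin{enumerate}
\item[(a)] each walk has both ends, and no inner node, in $W\cup\{r\}$;
\item[(b)] the weighted sum of the walks is at most $y$, with equality on arcs incident with $W\cup\{r\}$;
\item[(c)] for each nonempty $U\subseteq W$, the walks that start outside $U$ and end in $U$ have total weight at least $\lambda$.
\end{enumerate}
If $y$ is integral, then all weights can be taken to be $1$, and the family can be found in time polynomial in the size of the multigraph $y$.
\end{lemma}

To apply the lemma to a flow, identify $s$ and $t$ into the node $r$. If we then drop the closed walks at vertices of $W$ and shortcut every other walk to an arc, we obtain the next statement.

\begin{corollary}\label{cor:split}
Let $W\subseteq R$, and let $y$ be a rational flow on $R$ with $y(\delta^-(U))\ge\lambda$ for every $U\subseteq R$ that meets $W$. Then there is a flow $y'$ on $W$ of the same value, with $c(y')\le c(y)$ and $y'(\delta^-(U))\ge\lambda$ for every nonempty $U\subseteq W$. It is integral if $y$ is. In particular, the optimal value of (L.P.1) is at most $\LP$ for every $R\subseteq V$.
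\end{corollary}

\begin{lemma}[\cite{TV22}]\label{lem:atsp}
Given a strongly connected digraph with nonnegative costs, one can find in polynomial time a closed walk through all vertices of cost at most $23\min c(y)$. The minimum is over all circulations $y$ with $y(\delta^-(U))\ge1$ for every nonempty proper vertex subset $U$.
\end{lemma}

For an $s$-$t$ path $Q$, let $V(Q)$ be the set of its inner vertices, which may be empty. An \emph{$\ell$-cover of $R$} is a family of $\ell$ paths from $s$ to $t$ whose sets $V(Q)$ are disjoint and have union $R$. We also view it as an integral flow.

\begin{corollary}\label{cor:start}
One can find in polynomial time a power of two $d<90k$ and a $(k+d)$-cover of $V$ of cost at most $137\,\LP$.
\end{corollary}
\begin{proof}
Add an arc $(t,s)$ of cost $\LP/k$. An optimal solution of (L.P.1) for $R=V$, together with $k$ units on this arc, is a circulation as in Lemma \ref{lem:atsp} of cost $2\,\LP$. So we find a closed walk through all vertices of cost at most $46\,\LP$. It uses $(t,s)$ at most $46k$ times. Delete these copies and shortcut, which gives a cover of $V$ with at most $46k$ paths. Let $d$ be the least power of two with $d\ge45k$, and add copies of the arc $(s,t)$ until there are $k+d$ paths. We add fewer than $91k$ copies, each of cost at most $\LP/k$.
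\end{proof}

Finally, we define narrow cuts. Put $\tau=\frac1{14}$. Let $H$ be a cover of $R$, let $x$ be an optimal solution of (L.P.1) for $R$, and let $Q$ be a path of $H$. Denote by $x_Q$ the restriction of $x$ to the arcs within $V(Q)$. A \emph{prefix cut} of $Q$ is a nonempty proper initial segment $S$ of $V(Q)$. An arc \emph{crosses $S$ backward} if it goes from $V(Q)\setminus S$ to $S$. We call $S$ a \emph{narrow cut} if the arcs crossing it backward have total $x$-value less than $\tau$. The narrow cuts of each path form a chain.

\section{LP-based $O(\log k)$-approximation algorithm}\label{sec:alg}

We first develop the steps of one iteration. Up to Corollary \ref{cor:two}, fix a nonempty set $R\subseteq V$, a $(k+d)$-cover $H$ of $R$, and an optimal solution $x$ of (L.P.1) for $R$. Recall that $c(x)\le\LP$.

\begin{lemma}\label{lem:blocks}
One can find in polynomial time an integral circulation $C$ on $R$ with $c(C)\le14\,\LP+2c(H)$ and the following property. For each path $Q$ of $H$, the components of $C$, including isolated vertices, divide $V(Q)$ into consecutive segments $L_1,\dots,L_m$, and $L_1\cup\dots\cup L_i$ is a narrow cut for $1\le i<m$.
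\end{lemma}
\begin{proof}
Fix $Q$. We look for a set of arcs such that every prefix cut that is not narrow is crossed backward by one of them. The vector $x_Q/\tau$ is a fractional solution of this covering problem. The cuts that an arc crosses backward form an interval in the chain of prefix cuts, so the constraint matrix is totally unimodular. Hence we can find an inclusionwise minimal solution of cost at most $14\,c(x_Q)$. Among three intervals with a common point, one lies in the union of the other two. So each prefix cut is crossed backward by at most two chosen arcs.

Each chosen arc closes a cycle with a subpath of $Q$. These cycles cost at most $14\,c(x_Q)+2c(Q)$ in total, and their components are segments of $Q$. A prefix cut between two components is crossed by no chosen arc, so it is narrow. Let $C$ be the sum of the cycles over all $Q$.
\end{proof}

We call the segments $L_i$ \emph{blocks}. Choose one vertex from each block of each path, and let $W$ be the set of chosen vertices. The next lemma is the main step. It is essential that the coefficient of $c(H)$ is less than $1$.

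\begin{lemma}\label{lem:flow}
One can find in polynomial time an integral flow $F$ on $R$ of value $k$, with polynomially many arcs and
\[
c(F)\le 2\,\LP+\tfrac12\,c(H),
\]
such that for every path $Q$ of $H$ and every $U\subseteq V(Q)$ that meets $W$, some arc of $F$ enters $U$.
\end{lemma}
\begin{proof}
We build a network with three layers. Its nodes are $s$, $t$, two copies $v^1,v^3$ of each $v\in R$, and a further copy $v^2$ of each $v\in W$. There are arcs of cost $0$ from $v^1$ to $v^3$ and, if $v\in W$, from $v^1$ to $v^2$ and from $v^2$ to $v^3$. Each arc $(u,v)$ within $R\cup\{s,t\}$ gives the following arcs, of the same cost.
\begin{itemize}
\item If $u,v\in V(Q)$ for one path $Q$, it gives $(u^1,v^1)$ and $(u^3,v^3)$. If moreover $u,v\in W$ and $u$ precedes $v$ on $Q$, it also gives $(u^2,v^2)$.
\item Otherwise it gives the \emph{external} arc $(u^3,v^1)$, where $s^3=s$ and $t^1=t$.
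\end{itemize}
Compute a cheapest $s$-$t$ flow of value $k$, with cycles allowed, that sends at least one unit through $w^2$ for every $w\in W$. We show below that there is a fractional solution of cost at most $2\,\LP+\frac12c(H)$, so there is an integral one as well. Decompose it into $k$ paths and some cycles, and keep only as many cycles as are needed, which is at most $|W|$. Identifying the copies of each vertex gives $F$.

Let $U\subseteq V(Q)$ contain a vertex $w\in W$, and take a path or cycle of the decomposition through $w^2$. Among the copies of $V(Q)$, no arc leads to an earlier layer, and layer $2$ is acyclic. So this path or cycle contains a node that is not a copy of a vertex of $V(Q)$. Hence it contributes an arc of $F$ entering $U$.

It remains to construct the fractional solution. On the external arcs we use $x$. For each path $Q$ with $V(Q)\ne\emptyset$, we complete the flow among the copies of $V(Q)$ at cost at most
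\begin{equation}\label{eq:target}
2c(x_Q)+7\tau\,c(Q).
\end{equation}
Since $7\tau=\frac12$, summing over the paths proves the lemma.

\medskip\noindent\textbf{Part 1: Reduction to the chosen vertices.}
Let $w_1,\dots,w_m$ be the vertices of $W$ on $Q$, in order. Contract everything outside $V(Q)$ into a node $r$ and delete the loops at $r$. Then $x$ becomes a circulation. Apply Lemma \ref{lem:split} to it, with the set $\{w_1,\dots,w_m\}$ and $\lambda=1$. The arcs at $r$ correspond to external arcs, which already carry their flow. We route the other arcs of the walks as follows.

A walk from $r$ to $r$ is routed in layer $1$ and moves to layer $3$ at its last vertex in $V(Q)$. The walks from $r$ to $w_i$ are routed in layer $1$; let $p_i$ be their total weight. The walks from $w_i$ to $r$ are routed in layer $3$; let $q_i$ be their total weight. We are left with a supply $p_i$ at $w_i^1$ and a demand $q_i$ at $w_i^3$, for each $i$.

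Drop the closed walks at each $w_i$. Shortcut each walk from $w_i$ to $w_j$ to an arc of the same weight, called \emph{forward} if $i<j$ and \emph{backward} if $i>j$. These weighted arcs and the flow routed in the previous paragraph together cost at most $c(x_Q)$. For $0\le i\le m$, let $f_i$ be the weight of the forward arcs from $\{w_1,\dots,w_i\}$ to $\{w_{i+1},\dots,w_m\}$, and let $b_i$ be the weight of the backward arcs in the opposite direction. Thus $f_0=b_0=f_m=b_m=0$. A walk counted in $b_i$ stays in $V(Q)$, so it crosses the narrow cut $L_1\cup\dots\cup L_i$ backward. Hence $b_i<\tau$.

Write $p(h,j]=p_{h+1}+\dots+p_j$, and likewise for $q$. Flow conservation gives
\begin{equation}\label{eq:cons}
f_i-b_i=p(0,i]-q(0,i]\qquad(0\le i\le m).
\end{equation}
Lemma \ref{lem:split}(c), applied to $\{w_{h+1},\dots,w_j\}$, gives
\begin{equation}\label{eq:interval}
f_h+p(h,j]+b_j\ge1\qquad(0\le h<j\le m).
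\end{equation}

\medskip\noindent\textbf{Part 2: Layers $1$ and $3$.}
We let the flow enter layer $2$ earlier and leave it later. Define
\[
\alpha_i=\min_{i\le j\le m}\bigl(b_j+p(i,j]\bigr),\qquad
\gamma_i=\min_{0\le h\le i}\bigl(b_h+q(h,i]\bigr)\qquad(0\le i\le m).
\]
Then $0\le\alpha_i,\gamma_i\le b_i$. Also $\alpha_{i-1}\le p_i+\alpha_i$ and $\gamma_i\le\gamma_{i-1}+q_i$, so the numbers
\[
p'_i=p_i+\alpha_i-\alpha_{i-1},\qquad q'_i=q_i+\gamma_{i-1}-\gamma_i
\]
are nonnegative. Send $p'_i$ along $(w_i^1,w_i^2)$ and $q'_i$ along $(w_i^2,w_i^3)$.

In layer $1$, add every backward arc with its weight, and add $b_i-\alpha_i$ units on $(w_i^1,w_{i+1}^1)$ for $1\le i<m$. These additions carry a net amount $\alpha_i$ from the indices above $i$ to the indices up to $i$. So they bring a net amount $\alpha_i-\alpha_{i-1}$ to $w_i^1$, and this node is now balanced. In layer $3$, add every backward arc with its weight, and add $b_i-\gamma_i$ units on $(w_i^3,w_{i+1}^3)$. Then $w_i^3$ receives the net amount $q'_i+\gamma_i-\gamma_{i-1}=q_i$, as required.

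\medskip\noindent\textbf{Part 3: Layer $2$.}
By \eqref{eq:cons}, layer $2$ is balanced if, for every $i$, it carries exactly
\[
\sigma_i=\sum_{h\le i}(p'_h-q'_h)=f_i-b_i+\alpha_i+\gamma_i
\]
units from the indices up to $i$ to the indices above $i$. Sending all of this along the arcs $(w_i^2,w_{i+1}^2)$ could be too expensive, so we keep most of the weight on the forward arcs.

View a forward arc $(w_h,w_j)$ as the open interval $(h,j)$. For $z\in\frac12\mathbb Z$, let $\varphi(z)$ be the total weight of the intervals containing $z$. Thus $\varphi(i+\frac12)=f_i$. Divide the weight of each forward arc into a \emph{released} part and a \emph{kept} part, and let $\rho(z)$ and $\kappa(z)=\varphi(z)-\rho(z)$ be the corresponding totals at $z$. Release as little weight in total as possible, subject to
\[
\rho(z)\ge\min\{\varphi(z),2\tau\}\qquad\text{for all }z\in\tfrac12\mathbb Z.
\]
Then at every $z$ we have $\kappa(z)=0$ or $\rho(z)\ge2\tau$. Call $z$ \emph{low} if $\rho(z)\le2\tau$. By minimality, every interval with positive released weight contains a low point. If such an interval contains $z$, then it contains the largest low point that is at most $z$ or the smallest low point that is at least $z$. Therefore $\rho(z)\le4\tau$ for all $z$.

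In layer $2$, add every forward arc with its kept weight, and add
\[
g_i=\sigma_i-\kappa(i+\tfrac12)=\rho(i+\tfrac12)-b_i+\alpha_i+\gamma_i
\]
units on $(w_i^2,w_{i+1}^2)$ for $1\le i<m$. This balances the layer, and $g_i\le4\tau+b_i\le5\tau$. We must check that $g_i\ge0$ and that every $w_i^2$ receives at least one unit. By \eqref{eq:cons} and the definition of $\gamma_i$,
\begin{equation}\label{eq:left}
f_i-b_i+\gamma_i=f_h+p(h,i]\qquad\text{for some }h\le i.
\end{equation}
If $\kappa(i+\frac12)=0$, then $g_i=\sigma_i\ge0$ by \eqref{eq:left}. Otherwise $g_i\ge2\tau-b_i>0$.

Of the $\sigma_{i-1}$ units that leave the indices below $i$, exactly $\kappa(i)$ pass over $w_i^2$. So $w_i^2$ receives
\[
N_i=p'_i+\sigma_{i-1}-\kappa(i)=(f_{i-1}-b_{i-1}+\gamma_{i-1})+p_i+\alpha_i-\kappa(i).
\]
\noindent\textbf{Case 1:} $\kappa(i)=0$. By \eqref{eq:left} for $i-1$ and the definition of $\alpha_i$, we have $N_i=f_h+p(h,j]+b_j$ for some $h<i\le j$. So $N_i\ge1$ by \eqref{eq:interval}.

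\noindent\textbf{Case 2:} $\rho(i)\ge2\tau$. The forward arcs ending at $w_i$ have weight $f_{i-1}-\varphi(i)$, and the backward arcs ending there have weight at most $b_i$. Lemma \ref{lem:split}(c) for $\{w_i\}$ gives $p_i+f_{i-1}-\varphi(i)\ge1-b_i$. Hence $N_i\ge1-b_i-b_{i-1}+\rho(i)\ge1$.

\medskip
In Parts 2 and 3, each backward arc is used with twice its weight, and each forward arc with at most its weight. Beyond this, the three copies of $(w_i,w_{i+1})$ carry at most $\tau+\tau+5\tau$ units. The arcs $(w_i,w_{i+1})$ together cost at most $c(Q)$ by the triangle inequality. This proves \eqref{eq:target}.
\end{proof}

\begin{corollary}\label{cor:two}
One can find in polynomial time an integral flow $M$ on $W$ of value $2k+d$ such that $c(M)\le2\,\LP+\frac32c(H)$ and at least two arcs of $M$ enter every nonempty subset of $W$.
\end{corollary}
\begin{proof}
Let $U\subseteq R$ meet $W$. If $U$ meets two paths of $H$, then two arcs of $H$ enter $U$. Otherwise $U$ is entered by an arc of $H$ and, by Lemma \ref{lem:flow}, by an arc of $F$. Apply Corollary \ref{cor:split} to $H+F$ with $\lambda=2$.
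\end{proof}

We now round $\frac12M$. In the next two lemmas, $M$ is as in Corollary \ref{cor:two}. A \emph{half} of $M$ is an integral flow $P\le M$ of value $k+\lfloor d/2\rfloor$ which, if $d$ is even, also satisfies $c(P)\le\frac12c(M)$.

\begin{lemma}\label{lem:local}
Given a partition of $W$, one can find in polynomial time a half of $M$ that has an arc entering each part.
\end{lemma}
\begin{proof}
Choose one vertex in each part, and apply Lemma \ref{lem:split} to $M$ with the set of these vertices and $\lambda=2$. Drop the closed walks at the chosen vertices, and regard every other walk as an arc with capacity $1$ and the cost of the walk. Putting $\frac12$ on each of these arcs gives a flow of value $k+d/2$ and cost at most $\frac12c(M)$, with at least one unit entering each chosen vertex. By the integrality of flow polytopes, it is a convex combination of integral flows that obey the same capacities and lower bounds and have value $k+\lfloor d/2\rfloor$ or $k+\lceil d/2\rceil$. The smaller value occurs. Take a cheapest such integral flow of the smaller value, and expand its arcs back into walks. The result is a half of $M$. Each chosen vertex is the end of a selected walk that starts outside its part.
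\end{proof}

The proof of the next lemma is the merging argument of Svensson \cite{Sve15}, including his rule for improving the initial partition. We arrange it so that the component of $s$ is used only once, at the very end. This lets us bound the cost of the paths separately from the cost of the cycles.

\begin{lemma}\label{lem:half}
One can find in polynomial time a half $P$ of $M$ and an integral circulation $Y$ on $W$ such that $c(Y)\le36\,c(M)$ and $P+Y$ is connected on $W\cup\{s,t\}$.
\end{lemma}
\begin{proof}
We use only copies of arcs of $M$ and do not use the triangle inequality. So we may assume $c(M)>0$, since otherwise we can give each arc of $M$ cost $1$. For $v\in W$, let $\omega(v)$ be $c(M)/|W|$ plus the cost of the arcs of $M$ leaving $v$. Then $\omega(W)\le2c(M)$. A circulation $K\le M$ with vertex set $B$ satisfies $c(K)\le\omega(B)$.

An \emph{initial partition} is a partition $A_1,A_2,\dots$ of $W$ with $\omega(A_1)\ge\omega(A_2)\ge\cdots$, together with a connected integral circulation with vertex set $A_i$ and cost at most $6\omega(A_i)$ for each $i$. We start with singletons and zero circulations. The \emph{index} of a nonempty subset of $W$ is the least $i$ such that it meets $A_i$.

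Let $Y$ be the sum of the circulations of the initial partition. We perform rounds of the following form.
\begin{enumerate}
\item[(i)] Apply Lemma \ref{lem:local} to the components of $Y$ to obtain $P$. Every component of $P$ that avoids $s$ is a circulation. Delete those that lie within one component of $Y$. Then $P$ is still a half and still enters every component of $Y$. Let $K_i$ be the union of the remaining components of $P$ that avoid $s$ and have index $i$. Let $B_i$ consist of $A_i$ and the vertices of $K_i$.
\item[(ii)] If $\omega(B_i)>6\omega(A_i)$ for some $i$, improve the initial partition as described below and restart from it. Otherwise $c(K_i)\le6\omega(A_i)$ for all $i$; put $X=0$.
\item[(iii)] If $Y+P+X$ is connected on $W\cup\{s,t\}$, output $P$ and $Y+X$. Otherwise, among its components that avoid $s$, let $D$ have the largest index, say $i$. If $M$ has a cycle of cost at most $6\omega(A_i)$ that meets both $D$ and $W\setminus D$, add this cycle to $X$, \emph{charge} it to $i$, and repeat (iii). If not, add the arcs of $P+X$ within $D$ to $Y$ and begin the next round.
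\end{enumerate}
The cycle in (iii) can be found by shortest path computations, and it reduces the number of components of $Y+P+X$. The final set $D$ of a round contains at least two components of $Y$, because $P$ enters each of them. It then becomes a single component, and $Y$ rem``````latex
ains a circulation. Hence there are at most $|W|$ rounds between restarts.

\medskip\noindent\textbf{The cost.}
Consider the rounds after the last restart. The initial circulations cost at most $6\omega(W)$.

A cycle charged to $i$ joins $D$ to a component that contains $s$ or has a smaller index. So $i$ is not charged again in that round. If the cycle is moved into $Y$, then from that point on $A_i$ lies in a component of $Y$ of index less than $i$, and $i$ is never charged again. Thus the output contains at most one cycle charged to each index, and these cycles cost at most $6\omega(W)$.

Suppose that a component of $K_i$ is moved into $Y$ with the set $D$. Then $A_i\subseteq D$, so $D$ has some index $j\le i$, and no cycle of $M$ of cost at most $6\omega(A_j)$ meets both $D$ and $W\setminus D$. We claim that $K_i$ is empty in all later rounds. A component of a later $K_i$ would meet $D$. It would not lie within $D$, by the deletion in (i). Being a connected circulation, it would contain a cycle that meets both $D$ and $W\setminus D$ and costs at most $6\omega(A_i)\le6\omega(A_j)$. This is a contradiction. Hence the arcs moved into $Y$ from the flows $P$ cost at most $6\omega(W)$ in total. Altogether, $c(Y+X)\le18\omega(W)\le36\,c(M)$.

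\medskip\noindent\textbf{The restarts.}
Suppose that $B=B_i$ satisfies $\omega(B)>6\omega(A_i)$. Together with $K_i$, the circulation of $A_i$ forms a connected circulation with vertex set $B$ and cost at most $2\omega(B)$. Let $J$ be the set of all $j$ such that $A_j$ meets $B$. Each $j\in J$ satisfies $j\ge i$, so $\omega(A_j)<\omega(B)/6$. Order $J$ by nonincreasing ratio $\omega(A_j\setminus B)/\omega(A_j\cap B)$, and let $I$ be the shortest initial segment with $\sum_{j\in I}\omega(A_j\cap B)\ge\frac12\omega(B)$. This sum is at most $\frac23\omega(B)$.

Put $B'=B\cup\bigcup_{j\in I}A_j$. It is the vertex set of a connected circulation of cost at most
\[
2\omega(B)+6\sum_{j\in I}\omega(A_j)\le2\omega(B)+4\omega(B)+6\omega(B'\setminus B)=6\omega(B').
\]
Replace the sets $A_j$ with $j\in J$ by $B'$ and by singletons for their other vertices. After sorting, this is again an initial partition.

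Compared with $I$, the indices in $J\setminus I$ have no larger ratios and no larger total weight in $B$. Hence $\sum_{j\in J\setminus I}\omega(A_j\setminus B)\le\omega(B'\setminus B)$. It follows that $\sum_{j\in J}\omega(A_j)\le2\omega(B')$ and
\[
\sum_{j\in J}\omega(A_j)^2\le\tfrac16\omega(B)\cdot2\omega(B')\le\tfrac13\omega(B')^2.
\]
So the potential $\sum_j\omega(A_j)^2$ increases by at least $\frac23(c(M)/|W|)^2$. It never exceeds $4c(M)^2$, so there are at most $6|W|^2$ restarts.
\end{proof}

Algorithm \ref{alg:main} combines these steps. It has a parameter $\epsilon\in[0,1]$, and the choice $\epsilon=0$ gives exactly $k$ walks.

\begin{algorithm}
\caption{LP-based approximation for the $k$-ATSPP}\label{alg:main}
\smallskip
Step 1. Put $R=V$ and $Z=0$. Find $d$ and a $(k+d)$-cover $H$ of $R$ by Corollary \ref{cor:start}.

\smallskip
Step 2. If $d\le\epsilon k$, output $H+Z$, decomposed into $k+d$ walks, and stop.

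\smallskip
Step 3. Solve (L.P.1) for $R$. Find the circulation $C$ and the blocks by Lemma \ref{lem:blocks}. Let $W$ contain one vertex of each block.

\smallskip
Step 4. Find the flow $F$ by Lemma \ref{lem:flow}, and the flow $M$ by Corollary \ref{cor:two}.

\smallskip
Step 5. Find $P$ and $Y$ by Lemma \ref{lem:half}. Decompose $P$ into $k+\lfloor d/2\rfloor$ paths from $s$ to $t$ and a circulation $P^\circ$.

\smallskip
Step 6. Add $C+Y+P^\circ$ to $Z$. Let the new $R$ be the set of inner vertices of the paths from Step 5. Shortcut these paths to a cover of $R$, which is the new $H$. Replace $d$ by $\lfloor d/2\rfloor$ and go to Step 2.
\smallskip
\end{algorithm}

\begin{lemma}\label{lem:invariant}
Whenever the algorithm reaches Step 2, the following hold.
\begin{enumerate}
\item[(a)] $H$ is a $(k+d)$-cover of $R$, $Z$ is an integral circulation, and every component of $Z$ on $V$ meets $R$.
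\item[(b)] $c(H)\le137\,\LP$ if $d\ge1$, and $c(H)\le208\,\LP$ if $d=0$.
\end{enumerate}
Moreover, each iteration increases $c(Z)$ by at most $8000\,\LP$.
\end{lemma}
\begin{proof}
Both statements hold after Step 1. Consider one iteration, so that $d\ge1$. Every vertex of the old $R$ is connected in $C$ to a vertex of $W$. Since $P+Y$ is connected and circulations avoid $s$ and $t$, every vertex of $W$ is connected in $Y+P^\circ$ to a vertex of the new $R$. This proves (a).

By Corollary \ref{cor:two}, $c(M)\le2\,\LP+\frac32\cdot137\,\LP\le208\,\LP$. The number $d$ is a power of two. If $d\ge2$, then the new cover costs at most
\[
\tfrac12c(M)\le\LP+\tfrac34c(H)\le137\,\LP.
\]
If $d=1$, it costs at most $c(M)$, and the new value of $d$ is $0$. This proves (b). Finally,
\[
c(C+Y+P^\circ)\le14\,\LP+2c(H)+37\,c(M)\le8000\,\LP.\qedhere
\]
\end{proof}

\begin{remark}
The rounding in Lemma \ref{lem:half} loses a large constant factor, but only on closed walks, and these never re-enter the computation. If $H$ grew by a constant factor in every iteration, the final ratio would be polynomial in $k$. The narrow cuts prevent this: repairing the backward flow uses each path of $H$ only to the extent $7\tau<1$.
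\end{remark}

\begin{theorem}\label{thm:main}
Algorithm \ref{alg:main} is deterministic and runs in polynomial time. For $\epsilon=0$, it covers all vertices by exactly $k$ walks from $s$ to $t$ of total cost $O(\log(2k))\cdot\LP$. For $0<\epsilon\le1$, it covers them by at least $k$ and at most $(1+\epsilon)k$ such walks of total cost $O(\log(2/\epsilon))\cdot\LP$.
\end{theorem}
\begin{proof}
Initially $d<90k$, and each iteration replaces $d$ by $\lfloor d/2\rfloor$. So the number $T$ of iterations is at most $1+\log_2(90k)$. If $\epsilon>0$, it is also at most $1+\log_2(90/\epsilon)$. Each iteration takes polynomial time. By Lemma \ref{lem:invariant}, the output $H+Z$ is an integral flow of value $k+d$ that is connected on $V\cup\{s,t\}$ and costs at most $(208+8000\,T)\,\LP$. It decomposes into $k+d$ walks from $s$ to $t$, where $0\le d\le\epsilon k$. Replacing each arc by a shortest path gives walks of the same cost in the input digraph.
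\end{proof}

\begin{remark}
Theorem \ref{thm:main} bounds the integrality ratio of (L.P.1) by $O(\log(2k))$. It also applies to the problem of covering a metric by $k$ paths from a root $r$ while minimizing the largest regret, where the regret of a path is its length minus the distance from $r$ to its end. Friggstad and Swamy \cite{FS14} gave the ratios $O(k^2)$ for symmetric and $O(k^2\log n)$ for asymmetric metrics. As they observed, the regret of a path is its cost under the nonnegative arc costs $c(r,u)+c(u,v)-c(r,v)$. Add a sink that every vertex reaches at cost $0$. The least total regret is at most $k$ times the least maximum regret, so Theorem \ref{thm:main} gives the ratio $O(k\log(2k))$ in both cases. Whether the $k$-ATSPP itself has a constant-factor approximation remains open.
\end{remark}

\end{document}
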